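\documentclass[amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\noindent\textit{Proof.}\ }{\hfill$\square$\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Provably Effective Sampling in the Configurational Space\\
by a Multicanonical-Multioverlap Algorithm That Finds Its Own References}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce a generalized-ensemble algorithm in energy and overlap that selects its own reference configurations, and we prove that it runs in polynomial time. The landscape is assumed to consist of polynomially many unknown, possibly overlapping states, each of which mixes rapidly when an initial segment of the angles is pinned. The algorithm finds every metastable state that can be reached by a chain of moves, such as heating and cooling, each having inverse-polynomial probability. It then samples these states with their Boltzmann weights and calculates their partition function at every temperature considered. The states along the chain may have exponentially small weights, and the chain as a whole may have exponentially small probability. Earlier guarantees need the weights to stay non-negligible or a starting point in every state. We also exhibit a landscape that the new method solves in polynomial time, whereas the multicanonical-multioverlap method with references fixed in advance needs exponential time for every weight factor.
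\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

To calculate the free-energy landscape of a protein, one has to find its metastable states, sample each of them, and determine their relative weights. A canonical simulation does the second task well, but it rarely leaves the state in which it starts. Generalized ensembles were invented for the other two tasks.

The multicanonical algorithm \cite{berg92} flattens the distribution of the energy $E$. The multioverlap algorithm \cite{berg03} flattens that of the distances $d_1,\dots,d_N$ from $N$ reference configurations. Itoh and Okamoto \cite{itoh} combined them in a weight factor $W(E,d_1,\dots,d_N)$. For Met-enkephalin they observed better sampling than with either method alone, and they found a new local minimum. Their evidence is numerical. The references have to be prepared beforehand, for which they used simulated annealing, and the histogram grows exponentially with $N$. Modern adaptive schemes for the weight factor \cite{wl,opes} likewise work in chosen coordinates, which may fail to distinguish a rare state from a dominant one.

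Rigorous results have since been obtained in two settings. In the first, no reference is given. Tempering \cite{wsh1,glr} and sequential Monte Carlo \cite{ms,lsg1} are then efficient if the relevant states keep non-negligible weights along the temperature path; see Refs.~\cite{his,son,he} for recent analyses of annealing and tempering. When such a weight becomes exponentially small, tempering is exponentially slow \cite{wsh2}. Similarly, the cost of the go-with-the-winners method \cite{av,di} is controlled by the imbalance of the tree of states and not by its size.

In the second setting the states are given. Equilibrium samples of the whole system suffice \cite{klv}, and the weights of known states can be estimated afterwards \cite{mon}. The strongest published guarantee that we know for reference configurations is due to Lee and Santana-Gijzen \cite{lsg2}. It requires a reference for every state. Its cost is polynomial in the inverse of the share that a state retains when the distribution is tilted toward its reference, and this share is at most the weight of the state.

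In this article we remove both requirements: the references are found by the algorithm, and the cost does not depend on the weights of the states. The natural plan is to keep one walker in each state found so far. The difficulty is to recognize that two walkers are in the same state. They essentially never meet, the states may overlap or have equal averages, and without such a test the number of walkers can grow exponentially. We let each reference define a distribution that can be sampled exactly and whose density can be probed at any configuration. A candidate is kept only if its distribution contains new weight. We prove that this rule keeps polynomially many references and loses no metastable state. To our knowledge, this is the first general polynomial guarantee in which the states are discovered through intermediate states of exponentially small weight.

The ingredients have precedents. Fixing coordinates one at a time is the self-reduction of Refs.~\cite{jvv,sj}, and it underlies Chib's estimator \cite{chib} and the hypothetical scanning method \cite{wm}. We place it in an expanded ensemble \cite{lyu,mp} with a regeneration point \cite{bk}. Learning weights outward from a reference, and analyzing only the well-mixing part of the ensemble, follows the idea of Ref.~\cite{lsg2}. Double counting is removed by the device of Karp, Luby, and Madras \cite{klm}. Archives of visited states are used in Refs.~\cite{goed,go,alps,tl}, where duplicates are recognized by comparing minima or chosen features. Our contribution is the test for new weight, the bound on the number of references, and the resulting theorem.

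Section~\ref{algo:sec} formulates the algorithm. Section~\ref{app:sec} states and proves the guarantee and compares the method with earlier ones. We conclude in Sec.~\ref{conc:sec}. All results are mathematical, and no simulation is reported.

\section{Self-Referencing Multicanonical-Multioverlap Algorithms}
\label{algo:sec}

We first define the overlap (Sec.~\ref{def:subsec}) and the ensemble that belongs to one reference (Secs.~\ref{mc:subsec} and \ref{w:subsec}). We then describe how references are selected (Sec.~\ref{search:subsec}) and combined (Sec.~\ref{rew:subsec}).

\subsection{Definition of the pinning overlap}
\label{def:subsec}

A configuration $x=(x_1,\dots,x_n)$ consists of $n$ angles, each taking $q\ge2$ values. The set of configurations is $\Omega$. The energy is accessed only by evaluation, and real arithmetic is taken to be exact.

The energy direction is represented by $L$ \emph{levels}. Level $\ell$ is a weight factor $f_\ell(x)\ge0$ that depends only on $E(x)$. Examples are $e^{-\beta_\ell E}$ and the indicator of a window $E\le E_\ell$. When the level is fixed we write $f$ for $f_\ell$, $f(Y)=\sum_{x\in Y}f(x)$, and $Z=f(\Omega)$.

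A \emph{local proposal} picks one angle and one value for it, both uniformly. For functions $g\ge0$ and $u$ on $\Omega$, put
\begin{equation}
D_g(u)=\frac1{nq}\sum_{\{x,x'\}}\min\bigl(g(x),g(x')\bigr)\,[u(x)-u(x')]^2,
\qquad
V_g(u)=\min_{t}\sum_x g(x)\,[u(x)-t]^2 .
\end{equation}
The first sum is over unordered pairs that differ in one angle, so $D_f$ is the Dirichlet form of the Metropolis chain for $f$. Both forms increase with $g$, and
\begin{equation}
\sum_k D_{g_k}(u)\le D_{\sum_k g_k}(u).
\label{super}
\end{equation}

Let $y$ be a reference with $f(y)>0$. In place of the distance from $y$, we use the number of leading angles that are pinned to it:
\begin{equation}
\Omega_i=\{x:\ x_1=y_1,\dots,x_i=y_i\},\qquad i=0,\dots,n .
\end{equation}
We call $i$ the \emph{rung}. Rung $0$ is the unconstrained system, and rung $n$ is the reference itself.

\subsection{Monte Carlo methods in the pinning ensemble}
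\label{mc:subsec}

Given numbers $c_0,\dots,c_{n-1}\ge0$ and $c_n=1/f(y)$, the pinning ensemble consists of the pairs $z=(x,i)$ that have positive weight
\begin{equation}
W(x,i)=c_i f(x)\one_{\Omega_i}(x).
\end{equation}
The point $o=(y,n)$ has weight $1$. A step makes a local proposal for $x$ with probability $1/2$, and it proposes each of the rungs $i\pm1$ with probability $1/4$. The proposal is accepted by the Metropolis rule for $W$. This chain $P$ is reversible. Writing $u_i=u(\cdot,i)$, its Dirichlet form is
\begin{equation}
\cE(u)=\sum_{i}\frac{c_i}{2}D_{f\one_{\Omega_i}}(u_i)
+\sum_{i<n}\frac{\min(c_i,c_{i+1})}{4}\sum_{x\in\Omega_{i+1}}f(x)\,[u_i(x)-u_{i+1}(x)]^2 .
\label{form}
\end{equation}

Before every step the walker is \emph{stopped} with probability $\kappa\le1/2$. Let $h(z)$ be the probability that a walker started at $z$ arrives at $o$ before it is stopped, with $h(o)=1$. An \emph{excursion} starts at $o$ and ends when it is stopped or is again at $o$. The initial visit to $o$ is counted and the return is not. Let $S$ be the mean number of visits in an excursion.

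\begin{lemma}
\label{exc:lem}
The mean number of visits to $z$ in an excursion is $W(z)h(z)$. Moreover, $\cE(h)\le2\kappa S$.
\end{lemma}

\begin{pf}
The first claim is clear for $z=o$. For $z\ne o$, reverse each path from $o$ to $z$ that does not return to $o$. This gives a path from $z$ that first reaches $o$ at its end, and by reversibility the original path is $W(z)/W(o)$ times as probable. Summing over paths, with the factor $(1-\kappa)^t$ for length $t$, gives $W(z)h(z)$.

Away from $o$ we have $h=(1-\kappa)Ph$, and $u=1-h$ vanishes at $o$. Hence
\[
\cE(h)=\sum_zWu\,(u-Pu)=\frac{\kappa}{1-\kappa}\sum_zWh(1-h)\le2\kappa S .
\]
\end{pf}

Write $h_y(x)=h(x,0)$ and $c=c_0$. The ensemble provides two operations, each with mean cost $O(1/\kappa)$.

An \emph{emission trial} runs one excursion. If the excursion is stopped on rung $0$, the trial outputs the current configuration, and otherwise it fails. By Lemma~\ref{exc:lem},
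\begin{equation}
\Pr(\text{output}=x)=\kappa\,c\,f(x)\,h_y(x).
\label{emit}
\end{equation}

A \emph{coin} at $x$ starts a walker at $(x,0)$ and succeeds if the walker arrives at $o$. Its success probability is $h_y(x)$.

\subsection{Determination of the weight factors}
\label{w:subsec}

The algorithm has an accuracy parameter $0<\gamma\le1$ and a bound $\tau\ge1$ on local relaxation times, defined in Sec.~\ref{det:subsec}. We set
\begin{equation}
\rho=\frac{\gamma}{16nq},\quad
G=\frac{16(n+1)}{\gamma^2},\quad
S_0=\frac{5(n+1)G}{\rho},\quad
\kappa=\frac{\rho\gamma^2}{2^{14}\,n\tau GS_0},\quad
\xi=\frac{\gamma}{64G}.
\label{const}
\end{equation}
Every quantity estimated in Secs.~\ref{w:subsec} and \ref{search:subsec} is the mean of a random variable with second moment at most $2/\kappa^2$. We call an estimate \emph{accurate} if its error is at most $\xi/2$. By Chebyshev's inequality and taking a median, $O(\kappa^{-2}\xi^{-2}\ln(1/\alpha'))$ independent repetitions give an accurate estimate with probability $1-\alpha'$.

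The weights are determined for $i=n-1,\dots,0$ in turn. Provisionally put $c_i=c_{i+1}$ and $c_j=0$ for $j<i$. Obtain an estimate $\hat v_i$ of the mean number $v_i$ of visits to rung $i$ in an excursion, and then fix
\begin{equation}
c_i=c_{i+1}/\hat v_i .
\label{update}
\end{equation}
If $\hat v_i=0$, the reference is discarded.

\subsection{Effective sampling by selected references}
\label{search:subsec}

The user supplies \emph{sources} and \emph{moves}, $J$ of them in total, each with mean cost at most $C$. A source is a distribution $\sigma$ on $\Omega$, such as the uniform one or a single known structure. A move is any Markov kernel $Q$ on $\Omega$, such as the identity or a Metropolis run at some temperature. Moves need not satisfy detailed balance.

The algorithm keeps a store of references, initially empty, each with its level and weights. Two references are in the same \emph{class} if they have the same level and the same \emph{exponent} $s=\lfloor\log_2c\rfloor$. For a set $\cA$ of references of one level, define
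\begin{equation}
H_\cA(x)=1-\prod_{r\in\cA}\,[1-h_r(x)] .
\end{equation}
One round of the search is as follows.
\begin{enumerate}
\item Choose one of the $J$ sources and moves uniformly. For a source, draw a candidate $y$ from it. For a move, make one emission trial from a uniformly chosen stored reference, and apply the move to the output to obtain $y$. Choose a level uniformly. The round ends if no candidate was produced or if $f(y)=0$.
\item Determine the weights of $y$ by Eq.~(\ref{update}). Let $\cA$ be the set of stored references in the class of $y$.
\item Estimate $S$ and the \emph{new weight}
\begin{equation}
\Delta=c\sum_xf(x)\,h_y(x)^2\,[1-H_\cA(x)] .
\label{new}
\end{equation}
This is possible because $\kappa\Delta$ is the probability that an emission trial of $y$ gives an output at which a coin of $y$ succeeds and the coins of all $r\in\cA$ fail.
\item Store $y$ if the estimates satisfy $\hat S\le2S_0$ and $\hat\Delta\ge3\xi/2$.
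\end{enumerate}
The square in Eq.~(\ref{new}) is needed in Lemma~\ref{count:lem}. It prevents a candidate from appearing new merely because it reaches a tiny part of a much heavier state.

\subsection{Reweighting techniques}
\label{rew:subsec}

Let $\cA$ be an ordered set of references of one level. Write $c^{(r)}$ for the weight $c_0$ of reference $r$, and put $\Gamma_\cA=\sum_{r\in\cA}1/c^{(r)}$. A \emph{union trial} chooses $r$ with probability $1/(c^{(r)}\Gamma_\cA)$ and makes an emission trial from it. It keeps the output only if the coins of all earlier references fail there. By Eq.~(\ref{emit}),
\begin{equation}
\Pr(\text{output}=x)=\frac{\kappa}{\Gamma_\cA}f(x)\sum_rh_r(x)\prod_{r'<r}[1-h_{r'}(x)]
=\frac{\kappa}{\Gamma_\cA}f(x)H_\cA(x).
\label{union}
\end{equation}
The constant $\kappa/\Gamma_\cA$ is known exactly. Union trials therefore sample from $fH_\cA$ and give unbiased estimates of its sums. No transition between states has to be observed, and no multidimensional histogram is used.

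\section{Application to Landscapes with Many Metastable States}
\label{app:sec}

\subsection{Details of the landscapes and main result}
\label{det:subsec}

We make one structural assumption.

\medskip
\noindent\textbf{Assumption A.} \emph{At each level, $f=\sum_kg_k$ with nonzero functions $g_k\ge0$, called states. There are at most $K$ states over all levels. The Poincar\'e inequality
\begin{equation}
V_g(u)\le\tau D_g(u)\quad\text{for all }u
\label{poinc}
\end{equation}
holds whenever $g$ is a state multiplied by the indicator that the first $i$ angles have prescribed values, for any $0\le i\le n$.}
\medskip

The algorithm knows $K$ and $\tau$ but not the states. We write $a_k=g_k(\Omega)$ and $p_k=g_k/a_k$, and $\av{\cdot}_k$ is the average under $p_k$. The case $i=0$ is the mixture assumption of Refs.~\cite{glr,klv,lsg2}, and the pinned cases take the place of the tilted inequalities in Ref.~\cite{lsg2}.

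For example, consider the multi-funnel energy $E=\min_{k\le K_0}E_k$ with $E_k(x)=\sum_ie_{ki}(x_i)$ and arbitrary functions $e_{ki}$. At $\beta\ge0$, put $\phi_k=e^{-\beta E_k}$ and $g_k=f\phi_k/\sum_j\phi_j$, so that $\phi_k/K_0\le g_k\le\phi_k$. For one angle with probabilities $\mu_a$, the variance is $\sum_{a<b}\mu_a\mu_b(u_a-u_b)^2$, and $\mu_a\mu_b\le\min(\mu_a,\mu_b)$. Tensorization of the variance then gives $V\le nqD$ for every pinned $\phi_k$. Thus Assumption A holds with $K=K_0L$ and $\tau=nqK_0$, whatever the depths, widths, and positions of the funnels.

Put
\begin{equation}
\delta=\frac{\gamma\rho\kappa}{128(n+1)^2},
\end{equation}
which is of order $\gamma^{10}/(n^9q^3\tau)$. We call a state $k$ \emph{metastable} if there is a \emph{basin} $B\subset\Omega$ with
\begin{equation}
p_k(\Omega\setminus B)\le\delta,\qquad f(B)\le a_k/\gamma,\qquad D_f(\one_B)\le\delta a_k .
\label{meta}
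\end{equation}
In words, the state lies in the basin, it has a non-negligible share of the basin, and the flux out of the basin is small. A basin may contain several states that interconvert at any rates, so no separation of time scales among the states is assumed. A state with $a_k\ge\gamma Z$ is always metastable, with $B=\Omega$. The definition places no lower bound on $a_k/Z$.

Let $\omega(\mu,\nu)=\sum_x\min(\mu(x),\nu(x))$ be the common mass of two distributions. The \emph{reachable} states form the smallest set with two properties:
\begin{enumerate}
\item[(i)] A metastable state $j$ is reachable if $\omega(\sigma,p_j)\ge\gamma$ for some source $\sigma$.
\item[(ii)] A metastable state $j$ is reachable if $\omega(p_kQ,p_j)\ge\gamma$ for some reachable state $k$ and some move $Q$.
\end{enumerate}
The levels of $k$ and $j$ in (ii) are arbitrary, and no link in the opposite direction is required.

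\begin{theorem}
\label{main:thm}
Suppose that Assumption A holds, and let $0<\alpha<1$. Below, ``polynomial'' means polynomial in $n,q,\tau,K,J,C,1/\gamma$, and $\ln(1/\alpha)$. After a search of polynomial mean cost, the following hold with probability at least $1-\alpha$, simultaneously at all levels. Let $H=H_\cA$, where $\cA$ consists of all stored references of the level.
\begin{enumerate}
\item[(a)] Every reachable state $k$ of the level satisfies $\av{H}_k\ge1-\gamma/4$.
\item[(b)] If $\cA$ is not empty, exact independent samples from $fH/Z_H$, where $Z_H=\sum_xf(x)H(x)$, can be drawn at polynomial mean cost each. With probability $1-\alpha$, $Z_H$ can be estimated within relative error $\gamma$ at polynomial cost.
\item[(c)] Let $Y\subset\Omega$ be any set with a membership test. At polynomial cost one obtains a number $\hat Z(Y)$ that satisfies, with probability $1-\alpha$,
\[
g_k(Y)-\gamma a_k\le\hat Z(Y)\le f(Y)\quad\text{for every reachable state $k$ of the level.}
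\]
\end{enumerate}
In particular, suppose that the unreachable states of a level carry at most a fraction $\varepsilon$ of $Z$. Then $(1-\varepsilon-\gamma/4)Z\le Z_H\le Z$, and the samples are within total variation distance $\varepsilon+\gamma/4$ of $f/Z$.
\end{theorem}

Part (c) concerns the free-energy landscape near specific configurations. If a region $Y$ contains nearly all of a reachable state and little other weight, then its partition function is obtained with small \emph{relative} error, even when it is exponentially small compared with $Z$.

\subsection{Sampling from one reference}
\label{one:subsec}

Fix a metastable state $k$ and its basin $B$. For a reference $y$ put $A_i=g_k(\Omega_i)$, and let $\varphi=\rho\kappa/[8(n+1)]$. We call $y$ \emph{good for $k$} if $y\in B$, $g_k(y)>0$, and, for all applicable $i$,
\begin{equation}
A_{i+1}\ge\rho A_i,\qquad f(B\cap\Omega_i)\le GA_i,\qquad D_{f\one_{\Omega_i}}(\one_B)\le\varphi A_i .
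\label{good}
\end{equation}

\begin{lemma}
\label{good:lem}
A configuration drawn from $p_k$ is good for $k$ with probability at least $1-\gamma/4$.
\end{lemma}

\begin{pf}
Given $y_1,\dots,y_i$, the values of the next angle whose conditional probability is below $\rho$ have total probability at most $q\rho$. Next, a given prefix of length $i$ occurs with probability $A_i/a_k$. Summing over prefixes and using Eqs.~(\ref{super}) and (\ref{meta}), we obtain
\[
\av{f(B\cap\Omega_i)/A_i}_k\le f(B)/a_k\le1/\gamma,\qquad
\av{D_{f\one_{\Omega_i}}(\one_B)/A_i}_k\le D_f(\one_B)/a_k\le\delta .
\]
By Markov's inequality, the probability that $y$ is not good is at most
\[
nq\rho+\frac{n+1}{\gamma G}+\frac{(n+1)\delta}{\varphi}+\delta .
\]
Each of the four terms is at most $\gamma/16$.
\end{pf}

The next lemma says that an excursion covers the state $k$ and does not escape into heavier states outside the basin.

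\begin{lemma}
\label{ladder:lem}
Let $y$ be good for $k$. Suppose that $c_j=0$ for $j<i$, and that $1/(4G)\le c_jA_j\le4/\rho$ for $i\le j\le n$. Then
\begin{equation}
S\le S_0,\qquad
\frac1{A_i}\sum_{x\in\Omega_i}g_k(x)\,[1-h(x,i)]\le\frac{\gamma}{16},\qquad
\frac{c_iA_i}2\le v_i\le2Gc_iA_i .
\label{ladder}
\end{equation}
\end{lemma}

\begin{pf}
The excursion starts in $B$, and changes of rung do not change $x$. By Lemma~\ref{exc:lem} and Eq.~(\ref{good}), the mean number of steps that leave $B$ is at most
\[
\sum_j\frac{c_j}2D_{f\one_{\Omega_j}}(\one_B)\le\frac{2(n+1)\varphi}{\rho}=\frac\kappa4 .
\]
After the first such step, the mean number of further visits is at most $1/\kappa$. Thus the mean number of visits outside $B$ is at most $1/4$. The mean number of visits inside $B$ on rung $j$ is at most $c_jf(B\cap\Omega_j)\le Gc_jA_j$. It follows that $S\le4(n+1)G/\rho+1/4\le S_0$ and that $v_i\le Gc_iA_i+1/4\le2Gc_iA_i$.

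Now put $u=1-h$. Let $\bar u_j$ be the average of $u_j$ with respect to $g_k\one_{\Omega_j}/A_j$, so that $\bar u_n=0$. For $i\le j<n$,
\[
\bar u_j-\bar u_{j+1}=\frac1{A_{j+1}}\sum_{x\in\Omega_{j+1}}g_k(x)\,\bigl\{[\bar u_j-u_j(x)]+[u_j(x)-u_{j+1}(x)]\bigr\}.
\]
The Cauchy--Schwarz inequality, Eq.~(\ref{poinc}), and $g_k\le f$ give
\[
(\bar u_j-\bar u_{j+1})^2\le\frac2{A_{j+1}}\Bigl[\tau D_{f\one_{\Omega_j}}(u_j)+\sum_{x\in\Omega_{j+1}}f(x)\,[u_j(x)-u_{j+1}(x)]^2\Bigr].
\]
Both $c_jA_{j+1}$ and $c_{j+1}A_{j+1}$ are at least $\rho/(4G)$. The right side is therefore at most $32\tau G/\rho$ times the sum of the two terms with index $j$ in Eq.~(\ref{form}). Summing over $j$ and using Lemma~\ref{exc:lem}, we find
\[
\bar u_i^{\,2}\le n\,\frac{32\tau G}{\rho}\,\cE(h)\le\frac{64n\tau GS_0\kappa}{\rho}=\Bigl(\frac\gamma{16}\Bigr)^2 .
\]
This is the second claim. It also gives $v_i\ge c_iA_i(1-\bar u_i)\ge c_iA_i/2$.
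\end{pf}

\begin{lemma}
\label{cal:lem}
If $y$ is good for $k$ and the estimates $\hat v_i$ are accurate, then $y$ is not discarded, and its final weights satisfy
\begin{equation}
S\le S_0,\qquad \frac1{4G}\le c\,a_k\le4,\qquad \av{1-h_y}_k\le\frac\gamma{16}.
\end{equation}
\end{lemma}

\begin{pf}
We show by downward induction that each fixed weight satisfies $1/(4G)\le c_iA_i\le4$. For $i=n$ we have $c_nA_n=g_k(y)/f(y)\in[1/G,1]$, by Eq.~(\ref{good}) and $y\in B$.

At stage $i<n$, the provisional weight satisfies $1/(4G)\le c_{i+1}A_i\le4/\rho$, because $A_{i+1}\le A_i\le A_{i+1}/\rho$. Lemma~\ref{ladder:lem} gives $c_{i+1}A_i/2\le v_i\le2Gc_{i+1}A_i$. In particular $v_i\ge1/(8G)\ge\xi$, so $v_i/2\le\hat v_i\le2v_i$. Equation~(\ref{update}) now gives $c_iA_i\in[1/(4G),4]$. Finally, apply Lemma~\ref{ladder:lem} to the completed weights with $i=0$.
\end{pf}

The errors in the weights thus do not accumulate from rung to rung.

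\subsection{Number of references and length of the search}
\label{many:subsec}

The following bound holds for arbitrary candidates, good or not. Put
\begin{equation}
M=\frac{36S_0^2}{\xi},\qquad\Theta=\frac{2KM}{\xi},\qquad N_*=K\Theta\,(2+\log_2\Theta).
\end{equation}

\begin{lemma}
\label{count:lem}
As long as all estimates are accurate, the store contains at most $N_*$ references.
\end{lemma}

\begin{pf}
Let $y$ be stored, and let $\cA$ be its class just before it is added. Then $S\le3S_0$ and $\Delta\ge\xi$. Call a state $k$ of its level \emph{heavy} if $ca_k>M$, and \emph{light} otherwise. We first show that the heavy states contribute at most $\xi/2$ to $\Delta$.

By Lemma~\ref{exc:lem}, $\sum_kca_k\av{h_y}_k=v_0\le3S_0$. Hence $\av{h_y}_k\le3S_0/M$ for heavy $k$, and
\[
\sum_{k\ \rm heavy}ca_k\av{h_y}_k^2\le\frac{9S_0^2}{M}=\frac\xi4 .
\]
By Eqs.~(\ref{poinc}), (\ref{super}), and (\ref{form}) and Lemma~\ref{exc:lem},
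\[
\sum_kc\,V_{g_k}(h_y)\le\tau cD_f(h_y)\le2\tau\cE(h)\le12\tau\kappa S_0\le\frac\xi4 .
\]
Since $a_k\av{h_y^2}_k=a_k\av{h_y}_k^2+V_{g_k}(h_y)$, the heavy contribution is at most $\xi/2$.

As $h_y^2\le h_y$, some light state $k$ must then satisfy
\[
ca_k\,\av{h_y(1-H_\cA)}_k\ge\frac{\xi}{2K}.
\]
Charge $y$ to the pair consisting of this state and the class of $y$. Adding $y$ increases $H_\cA$ by exactly $h_y(1-H_\cA)$. So it increases $\av{H_\cA}_k$ by at least $\xi/(2KM)=1/\Theta$, and each pair is charged at most $\Theta$ times. Furthermore, $\xi/(2K)\le ca_k\le M$, so each state is charged together with at most $2+\log_2\Theta$ classes. There are at most $K$ states.
\end{pf}

Call a state $k$ \emph{covered} if some class $\cA$ of its level, with exponent $s$, satisfies
\begin{equation}
2^sa_k\ge\frac1{8G},\qquad\av{1-H_\cA}_k\le\frac\gamma4 .
\label{cover}
\end{equation}
References are never removed, so a covered state stays covered.

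\begin{lemma}
\label{cover:lem}
Suppose that the candidate of a round is good for $k$, that the chosen level is that of $k$, and that the estimates of the round are accurate. Then $k$ is covered after the round, whether or not the candidate is stored.
\end{lemma}

\begin{pf}
Use the class of the candidate. By Lemma~\ref{cal:lem}, $2^sa_k\ge ca_k/2\ge1/(8G)$, and the test on $\hat S$ is passed. If the candidate is stored, then $H_\cA\ge h_y$ afterwards, and Eq.~(\ref{cover}) follows. Otherwise $\Delta<2\xi$, and so
\[
\av{1-H_\cA}_k\le\av{h_y^2(1-H_\cA)}_k+2\av{1-h_y}_k\le\frac{2\xi}{ca_k}+\frac\gamma8\le\frac\gamma4 .
\]
\end{pf}

\noindent\textit{Proof of Theorem~\ref{main:thm}(a).}
Suppose that all estimates so far are accurate and that some reachable state is not covered. Take a chain of links leading to it, and let $j$ be the first uncovered state on the chain. Let $\mathcal G$ be the set of configurations that are good for $j$. We claim that the next round offers a candidate in $\mathcal G$, at the level of $j$, with probability at least
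\begin{equation}
p_*=\frac{\gamma\kappa}{16\,GN_*JL}.
\end{equation}

If $\omega(\sigma,p_j)\ge\gamma$ for a source $\sigma$, then $\sigma(\mathcal G)\ge3\gamma/4$ by Lemma~\ref{good:lem}, and the claim follows. Otherwise $\omega(p_kQ,p_j)\ge\gamma$ for a move $Q$ and a state $k$ that is covered by some class $\cA$. By Eq.~(\ref{emit}) and Lemma~\ref{count:lem}, the emission trial in step 1 outputs $x$ with probability at least
\[
\frac{\kappa}{N_*}\sum_{r\in\cA}c^{(r)}f(x)h_r(x)\ge\frac{\kappa\,2^s}{N_*}\,g_k(x)H_\cA(x)\ge\frac{\kappa}{8GN_*}\,p_k(x)H_\cA(x).
\]
The weight $a_k$ has canceled. The measure $p_kH_\cA$ is $p_k$ with mass at most $\gamma/4$ removed. Therefore
\[
[(p_kH_\cA)Q](\mathcal G)\ge(p_kQ)(\mathcal G)-\gamma/4\ge\gamma/2 .
\]
The right move and level are chosen with probability $1/(JL)$, which proves the claim.

Run $K$ blocks of $\lceil p_*^{-1}\ln(2K/\alpha)\rceil$ rounds, aborting if the store exceeds $N_*$. Each round uses at most $n+2$ estimates. Choose their sample sizes so that all are accurate with probability at least $1-\alpha/2$. Since $L\le K$, the total mean cost is polynomial.

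Call a round \emph{missed} if it starts in the situation supposed above and does not offer a good candidate for any uncovered state at that state's level. Given the past, a round is missed with probability at most $1-p_*$. Hence the probability that some block consists only of missed rounds is at most $\alpha/2$.

Suppose that all estimates are accurate and that a reachable state is still uncovered at the end. By Lemma~\ref{cover:lem}, every round that was not missed covered a new state. There were then fewer than $K$ such rounds, so some block was missed entirely. Consequently, with probability at least $1-\alpha$, all estimates are accurate and all reachable states are covered. Since $H\ge H_\cA$ for every class $\cA$ of the level, (a) follows. \hfill$\square$

\subsection{Physical quantities calculated by the reweighting techniques}
\label{phys:subsec}

\noindent\textit{Proof of the remaining parts of Theorem~\ref{main:thm}.}
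We work on the event just obtained. Every stored reference $r$ had $\Delta\ge\xi$, so $Z_H\ge\sum_xfh_r\ge\xi/c^{(r)}$. Summing over the references of the level gives $N_*Z_H\ge\xi\Gamma_\cA$. By Eq.~(\ref{union}), a union trial succeeds with probability
\[
\kappa Z_H/\Gamma_\cA\ge\kappa\xi/N_* ,
\]
and a successful trial has the distribution $fH/Z_H$. The frequency of success estimates $Z_H$. This proves (b).

For (c), treat each class $\cA$ of the level separately. If its exponent is $s$, then $\Gamma_\cA\le2^{-s}N_*$. Polynomially many union trials therefore estimate $\sum_{x\in Y}fH_\cA$ within $e_s=2^{-s}\gamma/(32G)$. Subtract $e_s$ from each estimate, and let $\hat Z(Y)$ be the largest of these numbers and zero. Then $\hat Z(Y)\le f(Y)$. For a class that covers $k$, Eq.~(\ref{cover}) gives $e_s\le\gamma a_k/4$ and $\sum_{x\in Y}fH_\cA\ge g_k(Y)-\gamma a_k/4$. Hence $\hat Z(Y)\ge g_k(Y)-\gamma a_k$.

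Finally, (a) gives $Z_H\ge(1-\gamma/4)(1-\varepsilon)Z$. Both $f/Z$ and $fH/Z_H$ dominate $fH/Z$, so their total variation distance is at most $1-Z_H/Z$. \hfill$\square$
\medskip

Choosing the level uniformly gives an ensemble that is flat over the levels, as in the multicanonical method. Intermediate temperatures follow by reweighting. If $|\beta-\beta_\ell|(E_{\max}-E_{\min})\le1$, the two normalized Boltzmann distributions have ratio at most $e$. The missed fraction then grows by at most a factor $e$, and rejection sampling from level $\ell$ accepts with probability at least $1/e$.

\subsection{Comparisons with earlier methods}
\label{comp:subsec}

The two earlier settings give examples of reachability, provided that the identity is among the moves. Suppose first that a state is joined to a source by a sequence of states with consecutive common masses at least $\gamma$ and with $a_k\ge\gamma Z$ throughout, as in the analyses of tempering. Then it is reachable. Suppose next that a minimized structure $x^0$ is supplied, as in Ref.~\cite{itoh}, and that $p_k(x^0)\ge\gamma$ for a metastable state $k$ at a cold level. Then $k$ is reachable. So are its continuations to higher temperatures, as long as they remain metastable and consecutive ones have common mass at least $\gamma$.

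We next compare with simulated annealing. Let the levels be canonical, and let $\Lambda$ bound $\ln[Z/f(x)]$ over all levels and all $x$. One may take $\Lambda=n\ln q+\max_\ell|\beta_\ell|(E_{\max}-E_{\min})$. Let $Q_\ell$ be the Metropolis chain of level $\ell$, stopped before each step with probability $1/t_0$, where $t_0=2\Lambda\tau/(\gamma\delta)^2$.

\begin{proposition}
\label{anneal:prop}
Suppose that Assumption A holds. Let the moves include the identity and all $Q_\ell$, and let the sources include all $\sigma Q_\ell$ for some initial distribution $\sigma$. Let $j$ be a state with $a_j\ge\gamma Z$. If some schedule $\ell_1,\dots,\ell_R$ satisfies
\[
\omega(\sigma Q_{\ell_1}\cdots Q_{\ell_R},\,p_j)\ge6RK\gamma,
\]
then $j$ is reachable.
\end{proposition}

The schedule need not be monotone or known, and it may differ from state to state. No metastability hypothesis appears, because the proof shows that a relaxed walker is in a metastable state with high probability. Its first step is the entropy-dissipation argument for locally stationary distributions \cite{liu}.

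\medskip
\begin{pf}
Let $\mu$ be any distribution, $\nu=\mu Q_\ell$, and $\psi=(\nu/f)^{1/2}>0$. With $P_\ell$ denoting one Metropolis step, $\nu=\mu/t_0+(1-1/t_0)\nu P_\ell$. Multiply this by $\ln(Z\nu/f)$ and sum over $x$. Using reversibility and $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, we get
\[
4\Bigl(1-\frac1{t_0}\Bigr)D_f(\psi)\le\frac1{t_0}\sum_x(\mu-\nu)\ln\frac{Z\nu}{f}\le\frac\Lambda{t_0}.
\]
The last inequality uses $\nu\le1$ and the positivity of relative entropy. Hence $\zeta=D_f(\psi)\le(\gamma\delta)^2/(4\tau)$, and $\sum_kV_{g_k}(\psi)\le\tau\zeta$.

Put $\lambda_k=a_k\av\psi_k^2$, so that $\sum_k\lambda_k\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Bigl\|\nu-\sum_k\lambda_kp_k\Bigr\|_1\le\sum_{k,x}g_k\bigl|\psi^2-\av\psi_k^2\bigr|\le2\sqrt{\tau\zeta}\le\gamma .
\label{mix}
\end{equation}

We show that every state with $\lambda_k\ge4\gamma$ is metastable. Take $B=\{\psi^2>t\}$ with $\av\psi_k^2/4\le t\le\av\psi_k^2/2$. Then $f(B)\le1/t\le4a_k/\lambda_k\le a_k/\gamma$. Chebyshev's inequality gives $p_k(\Omega\setminus B)\le12\tau\zeta/\lambda_k\le\delta$. If $t$ is uniform in its interval, $B$ separates a pair $\{x,x'\}$ with probability at most $4|\psi(x)^2-\psi(x')^2|/\av\psi_k^2$. By the Cauchy--Schwarz inequality and $\sum_xf\psi^2=1$, the mean of $D_f(\one_B)$ is then at most $4\sqrt{2\zeta}\,a_k/\lambda_k\le\delta a_k$. So some $t$ satisfies Eq.~(\ref{meta}).

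For these states, Eq.~(\ref{mix}) also gives $\omega(\nu,p_k)\ge3\gamma$. They are therefore reachable if $\mu$ is $\sigma$ or the distribution of a reachable state. In that case, dropping the other states, $\nu$ is within $\ell^1$ distance $5K\gamma$ of a nonnegative combination of reachable $p_k$ with total mass at most one. Markov kernels contract this distance. By induction, $\sigma Q_{\ell_1}\cdots Q_{\ell_R}$ is within $5RK\gamma$ of such a combination.

It follows that the sum of $\omega(p_k,p_j)$ over reachable $k$ is at least $RK\gamma$. One term is at least $\gamma$. Since $j$ is metastable, it is reachable by the identity move.
\end{pf}

Last, we separate the new method from ensembles with fixed references. Take $q=2$ and $n=2m+1$, and write $x=(X_1,\dots,X_m,z)$ with blocks $X_i\in\{0,1\}^2$ and one further spin $z$. Here $d_i$ is the Hamming distance, to which the distance of Ref.~\cite{itoh} reduces up to a factor. For a hidden word $b\in\{0,1\}^m$, call block $i$ \emph{right} if $X_i=(b_i,b_i)$ and \emph{wrong} if $X_i=(1-b_i,1-b_i)$. Let $x^*$ have all blocks right and $z=1$. For $1\le j\le\ell\le m$, define
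\begin{align*}
R_\ell&=\{z=0;\ X_1,\dots,X_\ell\text{ right}\},\\
F_{j\ell}&=\{z=0;\ X_1,\dots,X_{j-1}\text{ right};\ X_j\text{ wrong};\ X_i\ne(1,0)\text{ for }j<i\le\ell\}.
\end{align*}
Put $U_0=\Omega$, $U_\ell=R_\ell\cup F_{1\ell}\cup\dots\cup F_{\ell\ell}\cup\{x^*\}$ for $1\le\ell\le m$, and $U_{m+1}=\{x^*\}$. These sets are nested. Define
\begin{equation}
E(x)=-\max\{\ell:\ x\in U_\ell\}.
\end{equation}
The ground state $x^*$ has Boltzmann probability above $1/2$ for $\beta\ge n$. On cooling, the state $R_\ell$ that leads to it splits again and again. Its share of $U_\ell$ is at most $|R_\ell|/|F_{1\ell}|=3^{1-\ell}$, so bounds that depend on the smallest weight along the path are exponential here.

\begin{proposition}
\label{sep:prop}
(a) For every $b$ and every $\beta\ge0$, the new algorithm samples the Boltzmann distribution of $E$ and estimates its partition function, with error $\varepsilon+O(3^{-m})$, at cost polynomial in $m$ and $1/\varepsilon$. It needs no reference in advance.

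(b) Let $b$ be uniformly random. Fix $N$ references with $(N+1)\log_2(n+1)\le m/8$, which may depend on the first $\lfloor m/2\rfloor$ letters of $b$. With probability at least $1-2^{-m/8}$, the following holds for every weight factor $W(E,d_1,\dots,d_N)$. A stationary simulation of $W$ that changes at most one spin per step, conditioned not to start at $x^*$, reaches $x^*$ within $t$ steps with probability at most $tn2^{-m/4}$.
\end{proposition}

\begin{pf}
(a) Use the levels $f_\ell=\one_{U_\ell}$ for $0\le\ell\le m+1$ and the uniform source. The moves are the identity and the flip of a random spin. The states are the indicators of $U_0$, of $U_{m+1}$, and of the disjoint sets that make up each other $U_\ell$. Thus $K\le(m+2)^2$. After any pinning, each of these sets is a product of points, edges, and three-vertex paths. These graphs have Laplacian gap at least $1$, so Eq.~(\ref{poinc}) holds with $\tau=2n$.

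Within $U_\ell$, any two of the sets $R_\ell\cup\{x^*\},F_{1\ell},\dots,F_{\ell\ell}$ differ in both spins of some block. They are therefore basins with zero flux, and $R_\ell$ and all $F_{j\ell}$ are metastable for $\gamma\le1/2$. The identity gives the following common masses:
\begin{itemize}
\item $1/8$ from $U_0$ to $R_1$ and to $F_{11}$;
\item $1/4$ from $R_\ell$ to $R_{\ell+1}$ and to $F_{\ell+1,\ell+1}$;
\item $3/4$ from $F_{j\ell}$ to $F_{j,\ell+1}$.
\end{itemize}
A random flip takes $R_m$ to $U_{m+1}$ with probability $1/n$. For $\gamma\le1/(4n)$, all states are thus reachable, except possibly $\{x^*\}$ at the levels $1\le\ell\le m$, where its share is at most $3^{1-m}$. Now apply Theorem~\ref{main:thm} to each term of
\[
e^{-\beta E}=f_0+\sum_{\ell\ge1}\bigl(e^{\beta\ell}-e^{\beta(\ell-1)}\bigr)f_\ell ,
\]
whose coefficients are nonnegative.

(b) Fix the first $\lfloor m/2\rfloor$ letters, and hence the references. At least $2^{m/2}$ words $b'$ remain. For a spin $i$, let $x^i(b')$ be the ground state of the word $b'$ with spin $i$ flipped. In the landscape of $b$, the configurations $x^i(b')$ are distinct, differ from $x^*$, and all have the same energy. This energy is $-m$ if spin $i$ is $z$, and $0$ otherwise.

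Group the words $b'$ by the distances $(d_1,\dots,d_N)$ of $x^i(b')$. There are at most $(n+1)^N$ groups, and they do not depend on the remaining letters of $b$. So $b$ lies in a group with fewer than $2^{m/4}$ members with probability at most $(n+1)^N2^{-m/4}$. The probability that this happens for some $i$ is at most $2^{-m/8}$.

Otherwise, each neighbor $x^i(b)$ of $x^*$ has the same weight as at least $2^{m/4}$ configurations of $\Omega\setminus\{x^*\}$, whatever $W$ is. The $n$ neighbors then carry at most a fraction $n2^{-m/4}$ of $W(\Omega\setminus\{x^*\})$. A simulation that reaches $x^*$ within $t$ steps must be at a neighbor at one of the times $0,\dots,t-1$. Stationarity and a union bound complete the proof.
\end{pf}

Part (b) includes the exact flat-histogram weights of Ref.~\cite{itoh}. With $N=0$ it includes the multicanonical method and simulated tempering. If $N$ exceeds the stated bound, an array indexed by $(E,d_1,\dots,d_N)$ already has exponentially many cells.

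\section{Conclusions}
\label{conc:sec}

We have given a generalized-ensemble algorithm in energy and overlap whose references are chosen by a test for new weight. Under Assumption A, it stores polynomially many references and finds every reachable metastable state. It returns these states with their correct weights at all levels. Its cost depends on the number of states and on the probabilities of single links. It does not depend on the Boltzmann weights of the states or on the product of the link probabilities along a route.

The result has limits. It is proved for discretized angles and Monte Carlo updates, whereas Ref.~\cite{itoh} uses molecular dynamics and Ref.~\cite{lsg2} allows continuous spaces. It needs rapid mixing under pinning and a polynomial number of states, which we have not verified for any molecular force field. The polynomial has a high degree, and the practical performance is untested. Finally, the algorithm cannot certify that no important state is unreachable. No method based on energy evaluations can do so in general: a flat landscape with one hidden deep configuration satisfies Assumption A with two states per level, and finding that configuration takes of order $q^n$ evaluations.

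For protein folding, the theorem suggests a division of labor. Heating cycles, fragment replacement, or any other heuristic may serve as a move, since moves need not preserve an ensemble. Under Assumption A, the metastable states that they reach, including weakly populated intermediates, then receive their correct statistical weights.

\end{document}
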